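\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}

\title{Minimizing the Union with Matchings:\\
A Simpler Approximation for Small Set Bipartite Vertex Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Minimum $k$-Union problem asks for $k$ out of $n$ given sets whose union is as small
as possible. In graph form it is called Small Set Bipartite Vertex Expansion.
Chlamt\'a\v{c}, Dinitz and Makarychev [SODA~'17] gave an $O(n^{1/4+\eps})$-approximation
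for every constant $\eps>0$, by adapting the caterpillar algorithm for Densest
$k$-Subgraph.

We give a short, self-contained proof of this theorem, using bipartite matching as the
only subroutine. After sampling the elements, it is enough to find a few sets that violate,
or nearly violate, Hall's condition. For large $k$ we find them by a knockout tournament,
and for small $k$ by a breadth-first search among the sets containing one element. The
proof needs no caterpillars, no rational approximation of $\log_n k$, and no reduction to
regular instances of a prescribed density.
\end{abstract}

\section{Introduction}

Consider a family of $n$ sets, from which we must pick $k$ while covering as few elements
as we can. This is the \emph{Minimum $k$-Union} problem (M$k$U). Its maximization
counterpart, Maximum Coverage, is approximated within a constant by the greedy algorithm.
For M$k$U only polynomial ratios are known, even when every set has two elements and the
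problem becomes the minimization form of Densest $k$-Subgraph (D$k$S). Chlamt\'a\v{c},
Dinitz and Makarychev~\cite{CDM17} obtained the ratio $O(n^{1/4+\eps})$, and showed that
the exponent $1/4$ is optimal under a conjecture on planted hypergraphs. The purpose of
this paper is to prove their upper bound more simply.

\subsection{Random models and caterpillars}

The proof in~\cite{CDM17} follows the log-density method of Bhaskara et
al.~\cite{BCCFV10}. One first solves random instances with a planted solution, and then
shows that an arbitrary instance either behaves like a random one or reveals a good
solution. To this end, the instance is made regular on one side and is subsampled until
$\log_n k$ is a fraction with bounded denominator and the optimum has a prescribed
density. The fraction determines a caterpillar, that is, a schedule of ``hair'' and
``backbone'' steps between a first and a final step. Each of the four kinds of step has
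its own analysis, and three of them call an exact algorithm for the least expanding set.
Throughout, the elements covered by the optimum are classified as good or bad, and the
cost of the bad ones is tracked.

\subsection{Problem Definition}

Put the sets on the left of a bipartite graph and the elements on the right, and join each
set to its elements. Write $N(X)$ for the set of neighbors of $X$, or $N_H(X)$ when the
graph $H$ has to be named. Then M$k$U takes the following form.

\begin{definition}
An instance of \emph{Small Set Bipartite Vertex Expansion} (SSBVE) is a bipartite graph
$G=(U,V,E)$ with $|U|=n$, together with an integer $1\le k\le n$. A solution is a set
$X\subseteq U$ of exactly $k$ vertices, and its cost is $|N(X)|$. The least cost is
denoted by $\opt$.
\end{definition}

\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{CDM17}, with no restriction on $k$, on $|V|$, or on the
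degrees.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$, SSBVE can be approximated within $O(n^{1/4+\eps})$ in
polynomial time.
\end{theorem}

Like the original algorithm, ours is randomized. It fails with probability at most
$2^{-n}$. Apart from elementary inequalities, the proof uses only Hall's theorem and a
Chernoff bound.

We first sample the right side, so that the goal becomes to find at most $k$ left vertices
with a constant number of neighbors per vertex. We may then try to match any $k$ left
vertices into $V$. If we fail, Hall's theorem gives the set we want. If we succeed, the
vertices of the optimum among them have been sent to \emph{distinct} neighbors of the
optimum, although we do not know which vertices these are. This observation replaces both
the least expanding set algorithm and the classification into good and bad elements.

The second simplification is to aim directly at the exponent $1/4$. There is then no need
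for a schedule of steps that depends on $k$. We repeat one step if $k$ is above roughly
$\sqrt n$, and another if it is below.

Our route also avoids a difficulty in the original preprocessing. There the \emph{left}
side is subsampled, and a solution is lifted back by the claim that a sampled set whose
neighbors have large average degree into it yields a much larger set with the same
neighborhood (Appendix~B of the arXiv version of~\cite{CDM17}). As stated, this claim can
fail when left degrees are large. If all left vertices share $r-1$ neighbors and each has
one further private neighbor, then for any $r$ of them this average exceeds $r/2$, yet
distinct sets have distinct neighborhoods. We use no statement of this kind.

\subsection{Related Work}

The closest work is~\cite{CDM17}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know. Several of its ideas survive here. We guess neighbors
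of the optimum and compare the size of a set with the size of its optimal part, as
in~\cite{BCCFV10,CDM17}, and our two repeated steps are relatives of their hair and
backbone steps. We also follow~\cite{CDM17} in setting aside right vertices of high degree
and paying for them only once.

Earlier, Chlamt\'a\v{c} et al.~\cite{CDKKR16} gave an $O(\sqrt n)$-approximation. They
also assemble a solution from small pieces, and for $3$-uniform hypergraphs they search
among the hyperedges through one vertex. Growing a dense subgraph from a starting vertex
appears in work of Andersen~\cite{And08}. Sampling the elements is a standard device for
covering problems (see, e.g.,~\cite{DIMV14}). Harmonic potentials and the passage to a
minimal dense subset are folklore. For Sherali--Adams lower bounds,
see~\cite{CDM17,CM18}.

\section{Intuition from random planted instances}

This section is informal and is not used in the proof. Take a random instance with $|V|=k$
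and constant left degree, and plant a set $S$ of $k$ left vertices whose neighborhood $T$
has size $t=k/\rho$. To beat the ratio $\rho$ we have to detect $S$. A vertex $a\in T$ has
about $n/k$ neighbors, of which about $\rho$ lie in $S$. Let $p=\rho/t=\rho^2/k$.

Suppose $k\gg\sqrt n$. Regard the $k$ neighborhoods of right vertices as teams, and put
them in groups of $k^2/n$, so that a group has about $k$ members. Pick $b\in T$ and keep,
from each group, a team containing a neighbor of $b$. A typical team survives with
probability $n/k^2$, and the team of a vertex of $T$ survives with probability about $p$
(if $p<1$).

Suppose $k\ll\sqrt n$. Keep only the left vertices in $N(a)$, for some $a\in T$. Right
degrees are now about $n/k^2$, and a vertex of $T$ has about $p$ neighbors in $S$. Run a
breadth-first search from a vertex of $S$.

In both cases one step multiplies the number of all objects by $n/k^2$ and the number of
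planted objects by $p$. So it multiplies $(\text{planted})^2/(\text{all})$ by
$p^2k^2/n=\rho^4/n$. This quantity cannot grow forever, which suggests that $S$ is exposed
once $\rho\gg n^{1/4}$. Matchings will enforce the same counts in an arbitrary graph.

\section{Approximation algorithm for worst case instances}

Assume $n\ge2$ and set
\[
\ell=\lceil\log_2 n\rceil+1,\qquad \rho=4\ell\,n^{1/4+\eps},\qquad
t=\frac k\rho,\qquad p=\frac{k}{t^2}=\frac{\rho^2}{k}.
\]
Note that $1+\frac12+\dots+\frac1n\le\ell$. To \emph{guess} a value means to try all
possibilities.

\subsection{Preprocessing}

Call a set $X$ of left vertices \emph{cheap} if $1\le|X|\le k$ and $|N(X)|\le4|X|$. Our
main task is to prove the following.

\begin{proposition}\label{prop:core}
There is a deterministic polynomial-time algorithm which, given $1\le k\le n$ and a
bipartite graph $G$ with at most $n$ left vertices, returns either a cheap set or nothing.
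It returns a cheap set whenever some set $S$ of $k$ left vertices has $|N(S)|\le t$.
\end{proposition}

\begin{lemma}\label{lem:pre}
Proposition~\ref{prop:core} yields a polynomial-time algorithm for SSBVE which, with
probability at least $1-2^{-n}$, finds a solution of cost at most $32\ell^2\rho\cdot\opt$.
\end{lemma}

The reduction samples the right side, takes a cheap set, and repeats. The short
calculation is in Appendix~\ref{app:pre}. For the rest of this section, fix $G=(U,V,E)$
and $S$ as in Proposition~\ref{prop:core}, and let $T=N(S)$.

A \emph{block} is a set of at most $k$ left vertices. A \emph{violator} of a graph $H$ is
a block $X$ with $|N_H(X)|<|X|$. In particular, violators of $G$ are cheap. By Hall's
theorem and the augmenting path algorithm, we can \emph{match} a block in $H$ in
polynomial time: we obtain either a violator of $H$, or distinct neighbors
(\emph{partners}) for all vertices of the block. In the second case,
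\begin{equation}\label{eq:match}
\text{the vertices of $S$ in the block have distinct partners in $T$, so there are at most
$t$ of them.}
\end{equation}

\subsection{The algorithm for large $k$}

Suppose $k>2n^{1/2+2\eps}$. Let $h=\lceil n/k\rceil\le2n/k$ and $g=\lfloor k/h\rfloor$.
Since $k/h\ge k^2/(2n)\ge1$, we have
\[
g\ge\frac{k^2}{4n}>n^{4\eps}.
\]
The algorithm is the following tournament. All matchings are in $G$, and any violator
found is returned at once.
\begin{itemize}
\item Split $U$ into at most $h$ blocks and match each block. Vertices with the same
partner form a \emph{team}, so each team has at most $h$ members.
\item While two teams have at most $h$ members in total, merge them. Now at most one team
has size at most $h/2$, and the others number fewer than $2n/h\le2k$. Add empty teams
until there are exactly $2k$.
\item While more than one team remains, play a round. Divide the remaining teams into
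groups of $g$, the last group possibly smaller. The union of each group is a block; match
it. Then guess one vertex $b\in V$. From each group keep only the team containing the
vertex matched to $b$, or an arbitrary team if there is no such vertex.
\end{itemize}
Exactly $m_i=\lceil 2k/g^i\rceil$ teams remain after $i$ rounds. Hence there are at most
$\lceil1/(2\eps)\rceil$ rounds, and trying all guesses takes polynomial time.

\begin{lemma}\label{lem:large}
For some sequence of guesses, the tournament finds a violator.
\end{lemma}

\begin{proof}
Suppose not. Then $T\ne\emptyset$, and at most $|T|\le t$ teams meet $S$. Draw the guesses
independently and uniformly from $T$. By~\eqref{eq:match}, a team $C$ that enters a round
survives it with probability at least $|C\cap S|/t$, whatever happened earlier. The
numbers $|C\cap S|$ sum to $k$, and at most $t$ of them are nonzero. Taking the expected
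number of survivors of round $i\ge1$ and using convexity, we get
\[
m_i\ \ge\ \sum_C\Bigl(\frac{|C\cap S|}{t}\Bigr)^{i}\ \ge\ \frac{(k/t)^i}{t^{i-1}}\ =\ t\,p^i .
\]
Let $j+1$ be the number of rounds; $j\ge1$ because $g\le k$. We have $m_{j+1}=1$, and
$m_j\le4k/g^j$ because $2k/g^j>1$. Therefore
\[
\frac{4k}{g^j}\ \ge\ m_j\,m_{j+1}\ \ge\ t^2p^{2j+1}\ =\ k\,p^{2j}.
\]
Thus $(gp^2)^j\le4$, which contradicts $gp^2\ge\rho^4/(4n)>4$.
\end{proof}

\subsection{The algorithm for small $k$}

Now suppose $k\le2n^{1/2+2\eps}$, so that $p\ge8\ell^2$. Let $\mu=p/(8\ell)$. We will use
only the following three properties of $\mu$:
\begin{equation}\label{eq:mu}
\mu\ge2,\qquad\qquad \mu t=\frac{k}{8\ell t},\qquad\qquad
\mu^2=\frac{\rho^4}{64\ell^2k^2}\ge\frac{\ell^2n}{k^2}.
\end{equation}
We describe two steps and then combine them.

\subsubsection{Pruning step}

Call a bipartite graph \emph{$\Delta$-balanced} if, for every integer $q\ge1$, each right
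vertex has at most $q\Delta$ neighbors of degree at most $q$. Deleting left vertices
preserves this property. To \emph{prune} a graph with left side $W$, let
$\Delta=\ell|W|/k$ and do the following.
\begin{itemize}
\item While some right vertex has, for some $q$, more than $q\Delta$ neighbors of current
degree at most $q$, delete it.
\end{itemize}
The resulting graph is $(\ell|W|/k)$-balanced.

\begin{lemma}\label{lem:prune}
If all left degrees are at most $n$, pruning deletes at most $k$ vertices.
\end{lemma}

\begin{proof}
The potential $\sum_{u\in W}\sum_{i=1}^{\deg u}1/i$ lies between $0$ and $\ell|W|$.
Deleting $v$ lowers it by $\sum_{u\in N(v)}1/\deg u>\Delta=\ell|W|/k$.
\end{proof}

\subsubsection{Growth step}

This step receives an induced subgraph $H$ of $G$. Degrees, neighbors and matchings all
refer to $H$, and any violator found is returned at once.
\begin{itemize}
\item Guess a left vertex $u$, and let $q$ be its degree. If $q=0$, return the violator
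$\{u\}$. Otherwise let $P_0=N_H(u)$.
\item For $i=0,\dots,\ell-1$, let $W_i$ be the set of vertices in $N_H(P_i)$ of degree at
most $q$. Split $W_i$ into $\lceil|W_i|/k\rceil$ blocks, match each block, and let
$P_{i+1}$ be the set of all partners.
\end{itemize}

\begin{lemma}\label{lem:grow}
Let $r\ge1$. Suppose that $H$ has left degrees at most $r$, is $\mu^2r$-balanced, and
contains at least $\mu rt$ vertices of $S$. Then the growth step finds a violator of $H$.
\end{lemma}

\begin{proof}
Let $d=\mu r$. Among the nonempty subsets $A$ of $S$ in $H$ with $|A|\ge d\,|N_H(A)|$,
choose a minimal one. One exists, since the set of all vertices of $S$ in $H$ qualifies.
Let $B=N_H(A)\subseteq T$. Then
\begin{equation}\label{eq:expand}
\text{every $Y\subseteq B$ has at least $d|Y|$ neighbors in $A$.}
\end{equation}
Indeed, otherwise removing these neighbors from $A$ would leave a proper subset with more
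than $d|B\setminus Y|$ vertices and with neighborhood inside $B\setminus Y$, contrary to
minimality.

Let the guess $u$ be a vertex of largest degree in $A$, and suppose that no violator is
found. Then $1\le q\le r$. Let $\sigma=\mu q\le d$. By balance, each right vertex has at
most $q\mu^2r=d\sigma$ neighbors of degree at most $q$. We show by induction that for
$0\le i\le\ell$,
\[
|P_i\cap B|\ge qd^i\qquad\text{and}\qquad|P_i|\le q(d\sigma)^i .
\]
For $i=\ell$ this is a contradiction, since $d^\ell\ge2^\ell>n\ge t\ge|B|$.

Both bounds hold for $i=0$. Assume them for some $i<\ell$, and let $x=qd^{i+1}$. All
degrees in $A$ are at most $q$, so \eqref{eq:expand} gives $|W_i\cap A|\ge x$. Balance
gives $|W_i|\le d\sigma|P_i|\le x\sigma^{i+1}$. Moreover, since $qd^i\le|B|\le t$,
\[
\sigma^{i+1}\ \le\ \mu q\,d^i\ \le\ \mu t\ \le\ \frac{k}{2t}.
\]
If $|W_i|>k$, the number of blocks would be less than $2|W_i|/k\le x/t$. Some block would
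then hold more than $t$ vertices of $A$, contradicting~\eqref{eq:match}. So $W_i$ is a
single block and its partners are distinct. Hence $|P_{i+1}\cap B|\ge x$ and
$|P_{i+1}|=|W_i|\le x\sigma^{i+1}$, as required.
\end{proof}

\subsection{Putting everything together}

A violator of a pruned graph need not be cheap in $G$, because of the deleted vertices. We
therefore collect violators until we can pay for these vertices. To \emph{test} a set $Z$
of left vertices with $|N_G(Z)|\le4k$, do the following. If $|Z|\ge k$, return any $k$ of
its vertices. Otherwise match $Z$ in $G$, and return the violator if one is found.
Whatever is returned is cheap. If nothing is returned, then $|Z|<k$, and $|Z\cap S|\le t$
by~\eqref{eq:match}.

The complete algorithm for small $k$ is as follows.
\begin{itemize}
\item Discard the left vertices of degree more than $n$ (none of them is in $S$). Prune
the rest of the graph to obtain $G_1$. Test the set $Z_0$ of isolated left vertices of
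$G_1$.
\item Guess a right vertex $a$ of $G_1$ and $r\in\{1,2,4,\dots,2^{\ell-1}\}$. Let $L$ be
the set of neighbors of $a$ that have degree at most $r$ in $G_1$. Remove all other left
vertices from $G_1$, and prune again to obtain $H$.
\item Start with $Z=\emptyset$. While $|Z|<k$ and the growth step finds a violator of
$H-Z$, add its vertices to $Z$. Then test $Z$.
\end{itemize}

\begin{lemma}\label{lem:small}
If $k\le2n^{1/2+2\eps}$, one of the tests returns a cheap set.
\end{lemma}

\begin{proof}
The tests are legitimate. Indeed, Lemma~\ref{lem:prune} gives $|N_G(Z_0)|\le k$. It also
gives $|N_G(Z)|\le2k+|N_H(Z)|\le2k+|Z|\le4k$, since $Z$ is a disjoint union of violators
of $H$ and $|Z|<2k$.

Suppose that no test returns a set. Then at least $k-t\ge k/2$ vertices of $S$ are not
isolated in $G_1$. For some choice of $r$, at least $k/(2\ell)$ of them have degree in
$(r/2,r]$ in $G_1$. They send at least $kr/(4\ell)$ edges of $G_1$ into $T$. So for some
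choice of $a$, by~\eqref{eq:mu},
\[
|L\cap S|\ \ge\ \frac{kr}{4\ell t}\ =\ 2\mu rt .
\]
Since $G_1$ is $(\ell n/k)$-balanced, $|L|\le r\ell n/k$. Thus
$\ell|L|/k\le r\ell^2n/k^2\le\mu^2r$ by~\eqref{eq:mu}, and $H$ is $\mu^2r$-balanced.

Consider the final set $Z$ for these guesses. Its test returned nothing, so $|Z|<k$ and
$|Z\cap S|\le t$. By the first inequality, the loop ended because the growth step found no
violator of $H-Z$. By the second, $H-Z$ still contains at least $2\mu rt-t\ge\mu rt$
vertices of $S$. This contradicts Lemma~\ref{lem:grow}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core} and Theorem~\ref{thm:main}]
Whether or not $S$ exists, both algorithms run in polynomial time and return only cheap
sets. So Lemmas~\ref{lem:large} and~\ref{lem:small} prove the proposition.
Lemma~\ref{lem:pre} then gives the ratio $32\ell^2\rho=O(n^{1/4+\eps}\log^3n)$. Using
$\eps/2$ in place of $\eps$ proves the theorem.
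\end{proof}

\section{Discussion}

The assumption $\eps>0$ is used only to bound the number of rounds of the tournament. For
$k\le2\sqrt n$ we may therefore take $\eps=0$, and obtain an
$O(n^{1/4}\log^3n)$-approximation in polynomial time. For general $k$, taking
$\eps=1/\log_2n$ gives the same ratio in quasi-polynomial time. It would be interesting to
achieve this in polynomial time, and to derandomize Lemma~\ref{lem:pre}, which is the only
randomized step.

The caterpillars of~\cite{CDM17} are tuned to the finer ratio $n^{\alpha(1-\alpha)+\eps}$
for $k=n^{1-\alpha}$. Theorem~\ref{thm:main} is the worst case of this bound over
$\alpha$, and we have not pursued the dependence on $\alpha$.

\begin{thebibliography}{9}

\bibitem{And08}
R.~Andersen.
A local algorithm for finding dense subgraphs.
In \emph{SODA}, 2008. arXiv:cs/0702078.

\bibitem{BCCFV10}
A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan.
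Detecting high log-densities: an $O(n^{1/4})$ approximation for Densest $k$-Subgraph.
In \emph{STOC}, 2010. arXiv:1001.2891.

\bibitem{CDKKR16}
E.~Chlamt\'a\v{c}, M.~Dinitz, C.~Konrad, G.~Kortsarz, and G.~Rabanca.
The Densest $k$-Subhypergraph problem.
In \emph{APPROX}, 2016. arXiv:1605.04284.

\bibitem{CDM17}
E.~Chlamt\'a\v{c}, M.~Dinitz, and Y.~Makarychev.
Minimizing the union: Tight approximations for small set bipartite vertex expansion.
In \emph{SODA}, 2017. arXiv:1611.07866.

\bibitem{CM18}
E.~Chlamt\'a\v{c} and P.~Manurangsi.
Sherali--Adams integrality gaps matching the log-density threshold.
In \emph{APPROX}, 2018. arXiv:1804.07842.

\bibitem{DIMV14}
E.~D.~Demaine, P.~Indyk, S.~Mahabadi, and A.~Vakilian.
On streaming and communication complexity of the set cover problem.
In \emph{DISC}, 2014.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:pre}}\label{app:pre}

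If there are $k$ isolated left vertices, return them. Otherwise replace each right vertex
by $n$ copies. This multiplies all costs by $n$ and ensures that $\opt\ge n$. We may
assume that $\opt$ is known, by trying every value and keeping the best solution found.

We build the solution in pieces, removing each piece from the graph. Suppose that $k'\ge1$
vertices are still needed. The remaining graph contains a set $S$ of $k'$ vertices of the
optimum, and $|N(S)|\le\opt$. Keep each right vertex independently with probability
\[
\theta=\frac{k'}{2\rho\cdot\opt}\le1,
\]
and run the algorithm of Proposition~\ref{prop:core} on the sample, with $k'$ in place of
$k$. By Markov's inequality, with probability at least $1/2$ the set $S$ keeps at most
$k'/\rho$ neighbors, and then we obtain a set that is cheap in the sample.

The Chernoff bound says that a binomial variable with mean $M$ is at most $M/2$ with
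probability at most $e^{-M/8}$. So a nonempty set $X$ with $\theta|N(X)|\ge16\ell|X|$ is
cheap in the sample with probability at most $e^{-2\ell|X|}\le(5n)^{-|X|}$. The
probability that this happens to any such $X$ is at most $\sum_{s\ge1}n^s(5n)^{-s}=1/4$.
Hence, with probability at least $1/4$, we obtain a set $X$ with $1\le|X|\le k'$ and
\[
|N(X)|\ \le\ \frac{16\ell|X|}{\theta}\ =\ 32\ell\rho\cdot\opt\cdot\frac{|X|}{k'} .
\]
We check this inequality and make up to $8n$ independent attempts to satisfy it. We then
take $X$ as the next piece. There are at most $n$ pieces, so the probability of ever
running out of attempts is at most $n(3/4)^{8n}\le2^{-n}$.

Finally, $|X|/k'\le\sum_{i=k'-|X|+1}^{k'}1/i$. Over all pieces, these fractions therefore
sum to at most $1+\frac12+\dots+\frac1k\le\ell$. The pieces together have exactly $k$
vertices and at most $32\ell^2\rho\cdot\opt$ neighbors. \qed

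\end{document}
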